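\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\mathbf e}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The radial Toda equation and its partner]
{Monodromy of the radial Toda equation and its partner: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
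Guest, Its, Kosmakov, Miyahara and Odoi showed that the real solutions of the
radial Toda equation and of its partner equation fill out the two components of
one monodromy manifold, and they found the asymptotics of the partner solutions
near $x=\infty$. We prove both results without solving a Riemann--Hilbert
problem. The component is read off from the signature of a Hermitian matrix, and
the asymptotics comes from averaging. The monodromy is evaluated at the
singularities of the solution, where the Lax equation becomes scalar. We also
correct a constant in the phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In \cite{GIKMO1,GIKMO2}, Guest, Its, Kosmakov, Miyahara and Odoi investigated the
real solutions of
\begin{equation}\label{eq}
 v_{xx}+\frac1x v_x=2\epsilon e^{-2v}-2e^{4v},\qquad x>0,\quad \epsilon=\pm1 .
\end{equation}
For $\epsilon=1$ this is the radial Toda equation of type $A_2$, and for
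$\epsilon=-1$ it is the \emph{partner equation}. Solutions of the partner equation
have logarithmic singularities, across which they are extended by analytic
continuation of $e^{2v}$ (Proposition \ref{global}). Both equations are
compatibility conditions of a Lax pair derived from that of Mikhailov \cite{Mik},
\begin{equation}\label{lax}
\begin{aligned}
 \Psi_\zeta&=-\left(\zeta^{-2}V+x\zeta^{-1}\bv_x+x^2JV^TJ\right)\Psi,\\
 \Psi_x&=-\left(\bv_x+2x\zeta JV^TJ\right)\Psi,
\end{aligned}
\end{equation}
where
\[
 \bv=\diag(v,0,-v),\quad J=\diag(\epsilon,1,\epsilon),\quad
 V=e^{-\bv}\Pi e^{\bv},\quad
 \Pi=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\]

We use the monodromy data of \cite{GIKMO1,GIKMO2}. Let $\omega=e^{2\pi i/3}$,
$d_3=\diag(1,\omega,\omega^2)$ and $\Omega=(\omega^{jk})_{0\le j,k\le2}$. The first
equation of \eqref{lax} has canonical solutions such that, for
$|\arg\zeta|<2\pi/3$,
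\begin{equation}\label{canon}
\begin{aligned}
 \Psi_1^{(\infty)}&=Je^{\bv}\Omega^{-1}\left(I+\O(\zeta^{-1})\right)e^{-x^2\zeta d_3},
   &&\zeta\to\infty,\\
 \Psi_1^{(0)}&=e^{-\bv}\Omega\left(I+\O(\zeta)\right)e^{d_3/\zeta},&&\zeta\to0 .
\end{aligned}
\end{equation}
Let $\Psi_2^{(\infty)}$ be the solution with the first of these expansions for
$\pi/3<\arg\zeta<5\pi/3$. The connection matrix and the Stokes matrix are defined by
$\Psi_1^{(\infty)}=\Psi_1^{(0)}E_1$ and $\Psi_2^{(\infty)}=\Psi_1^{(\infty)}S_1$.
The \emph{monodromy data} of $v$ is the triple $m=(A,s,b)$ with
\[
 A=(E_1)_{11},\qquad s=\omega(S_1)_{12},\qquad b=\omega(E_1)_{12}.
\]
In \cite{GIKMO2} these numbers are written $A^\R$, $s^\R$ and $x^\R+iy^\R$. The
\emph{monodromy manifold} $\M\subset\R\times\R\times\C$ is given by
\begin{equation}\label{manifold}
 A^2-\tfrac13A=|b|^2,\qquad (1+s)A+2\Re b=\tfrac13 .
\end{equation}
These equations exclude $A=0$, so $\M$ is the union of the two sets
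$\M_\epsilon=\{m\in\M:\epsilon A>0\}$. On $\M_\epsilon$ we have
$A=\frac16+\epsilon(\frac1{36}+|b|^2)^{1/2}$. Hence the coordinate $b$ identifies
$\M_{1}$ with $\C$ and $\M_{-1}$ with $\C\setminus\{0\}$, and these are the
connected components of $\M$. The first result to be proved is
\cite[Theorem 1.1]{GIKMO2}.

\begin{thm}\label{thm1}
For each $\epsilon=\pm1$, the map $v\mapsto m$ is a bijection from the set of real
solutions of \eqref{eq} onto $\M_\epsilon$.
\end{thm}

Equation \eqref{eq} is equivalent to a case of the degenerate third Painlev\'e
equation, whose connection problem was studied by Kitaev \cite{Kit} and by Kitaev
and Vartanian \cite{KV1,KV2}. The last two papers treat complex solutions of a more
general equation, and \cite{KV2} includes the singular ones. They solve the direct
monodromy problem for a $2\times2$ Lax pair by the WKB method, under a priori
assumptions on the coefficients. The result is then inverted, and the assumptions
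are justified by a separate argument.

The proof in \cite{GIKMO2} applies nonlinear steepest descent to a $3\times3$
Riemann--Hilbert problem. It takes the contour deformations, a global parametrix and
six local parametrices from \cite{GIKMO1}, and adds a dressing which leads to a
$6\times6$ linear system. The case $\epsilon=1$ of Theorem \ref{thm1} is quoted
there from \cite{GIKMO1}. The same analysis gives the second result,
\cite[Theorem 1.2]{GIKMO2}, which we prove in the following form.

\begin{thm}\label{thm2}
Let $m=(A,s,b)\in\M_{-1}$. Put $\kappa=\frac1{2\pi}\ln(-3A)$,
$\nu=-\frac12+i\kappa$ and
\[
 \vartheta(x)=-2\sqrt3\,x-\kappa\ln(24\sqrt3\,x)+\frac\pi2-\arg b-\arg\Gamma(-\nu).
\]
The real solution of the partner equation with monodromy data $m$ satisfies
\begin{equation}\label{asym}
 v(x)=\frac12\ln\left(\frac{1+\sin\vartheta(x)}{2-\sin\vartheta(x)}\right)
 +\O(x^{-1}),\qquad x\to\infty,
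\end{equation}
uniformly when $x$ keeps any fixed positive distance from the zeros of
$1+\sin\vartheta$. The formula
$e^{2v}=(1+\sin\vartheta)/(2-\sin\vartheta)+\O(x^{-1})$ holds without this
restriction.
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{GIKMO2}, where $\nu_0=i\kappa$, the phase contains $-\pi/2$
in place of $+\pi/2$. That theorem asserts the existence of a solution with the
given asymptotics. It therefore follows, exactly as printed, from Theorem \ref{thm2}
applied to the point of $\M_{-1}$ with coordinate $-b$. For the solution belonging
to $m$ itself the constant is $+\pi/2$. The calculation in
\cite[section 3.2.7]{GIKMO2} also gives this value, once the argument of the
quantity $s_1=\omega b/A$ used there includes the term $\pi$ due to $A<0$.
\end{rem}

\begin{cor}\label{poles}
Every real solution of the partner equation has infinitely many singularities.
The large ones can be numbered so that
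\[
 2\sqrt3\,x_n=(2n-1)\pi-\kappa\ln(24\pi n)-\arg b-\arg\Gamma(-\nu)+\O(n^{-1}\ln n).
\]
\end{cor}

Our proof separates the error estimate from the monodromy calculation. Averaging,
applied directly to \eqref{eq}, produces solutions of the form \eqref{asym} with
arbitrary parameters. It remains to find one number, $b$, for each of them. As $b$
does not depend on $x$, a limit along any sequence $x_n\to\infty$ is enough, and no
rate of convergence is needed. We take $x_n$ to be the singularities, where $b$ is a
quadratic expression in one solution of a scalar equation. The sign of $A$, and the
whole case $\epsilon=1$, need no large $x$ asymptotics.

Several ideas are borrowed. Novokshenov \cite{Nov} related the poles of a third
Painlev\'e transcendent to the Mathieu equation, and \eqref{scalar} below is a third
order analogue. Long, Li and Wang \cite{LLW} evaluate monodromy data at distant poles
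for the first Painlev\'e equation. Matching a WKB solution with a parabolic cylinder
function is a standard step of the isomonodromy method \cite{IN,KV2}. Identity
\eqref{cross} is a vector form of a Wronskian identity from \cite{DT,DFNT}. The
signature argument builds on the observation in \cite{GIKMO2} that the two Lax pairs
belong to $\mathfrak{su}_3$ and $\mathfrak{su}_{2,1}$. Pr\"ufer angles, averaging,
Levinson's method and the Liouville argument for uniqueness are classical.

From \cite{GIKMO1,GIKMO2} we take only definitions. Besides textbook analysis,
invariance of domain and classical formulae for special functions, we use two general
facts on linear systems \cite{FIKN,JMU,Sib}.
\begin{itemize}
\item[(F1)] Let $Z_\lambda=M(\lambda)Z$ be a $3\times3$ system in which $M$ is a
polynomial in $1/\lambda$ and $M(\infty)$ has eigenvalues $-x,-x\omega,-x\omega^2$,
with $x>0$. A choice of eigenvectors determines a formal fundamental solution. This is
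the asymptotic expansion in $|\arg\lambda|<2\pi/3$ of exactly one true solution, which
depends continuously on the coefficients of $M$ and on the eigenvectors.
\item[(F2)] The Lax pair is isomonodromic: $E_1$ and $S_1$ are constant on each
interval on which $v$ is a smooth solution of \eqref{eq}.
\end{itemize}

\section{Direct Monodromy Problem}

\subsection{Real Solutions}

Throughout the paper we write
\[
 a=e^{-v},\quad q=e^{2v},\quad p=v_x-\frac1x,\quad r=qp,\quad
 H=p^2+q^2+\frac{2\epsilon}q .
\]
Equation \eqref{eq} reads $p'=-p/x+2\epsilon/q-2q^2$. It gives the polynomial system
\begin{equation}\label{poly}
 q'=2r+\frac{2q}x,\qquad r'=-2\epsilon+2Hq-4q^3+\frac rx,\qquad
 H'=\frac{6q^2-2H}x .
\end{equation}

\begin{prop}\label{global}
For $\epsilon=1$, every local real solution of \eqref{eq} extends smoothly to
$(0,\infty)$. For $\epsilon=-1$, the surface
\[
 \X=\{(q,r,H)\in\R^3:\ r^2=2q+Hq^2-q^4,\ q\ge0\}
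\]
is invariant under \eqref{poly}. Every trajectory in $\X$ exists on $(0,\infty)$, and
along it the zeros of $q$ are isolated.
\end{prop}

\begin{proof}
Let $\epsilon=-1$. The function $F=r^2-2q-Hq^2+q^4$ satisfies $F'=2F/x$, so the
condition $F=0$ is preserved. If $F=q=0$, then $r=q'=0$ and $q''=4$. Thus the zeros of
$q$ are isolated and $q$ does not change sign.

For both signs of $\epsilon$ we have $q^2\le|H|+2$, and hence
$|H'|\le(8|H|+12)/x$. So $H$ cannot blow up at a point of $(0,\infty)$. A bound on $H$
bounds $(v,p)$ if $\epsilon=1$, and bounds $(q,r)$ if $\epsilon=-1$.
\end{proof}

Conversely, a trajectory in $\X$ gives a solution $v=\frac12\ln q$ of the partner
equation wherever $q>0$. We identify the real solutions of the partner equation with
these trajectories. Their singularities are the zeros of $q$.

\subsection{The Recessive Solution}

Fix a nonsingular point $x$. Put
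\[
 \lambda=x\zeta=e^t,\qquad \Lambda=\diag(\lambda,1,\lambda^{-1}),\qquad
 \partial=-\frac1x\frac d{dt}.
\]
By the first equation of \eqref{lax}, the columns of $\Lambda\Psi$ solve
\begin{equation}\label{sys}
 \partial\eta=L(t)\eta,\qquad
 L(t)=\begin{pmatrix}p&a&q\lambda^3\\ \epsilon a&0&a\\
 q\lambda^{-3}&\epsilon a&-p\end{pmatrix}.
\end{equation}
All solutions are entire in $t$. The matrix $L$ is traceless, has period $2\pi i/3$, and
is real for real $t$. Moreover,
\begin{equation}\label{sym}
 L(-t)^T=JL(t)J,\qquad L\left(t\pm\tfrac{\pi i}3\right)^T=-PL(t)P,\qquad
 P=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\end{equation}

From now on $\eta$ denotes the first column of $3\Lambda\Psi_1^{(\infty)}$. Since
$3\Omega^{-1}=\bar\Omega$, we have, componentwise,
\begin{equation}\label{rec}
 \eta(t)\sim e^{-x\lambda}\left(\epsilon\lambda/a,\ 1,\ \epsilon a/\lambda\right)^T,
 \qquad \Re t\to+\infty,\quad|\Im t|<2\pi/3 .
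\end{equation}
For $|\arg\lambda|<\pi/3$, the exponential $e^{-x\lambda}$ is smaller than the other
two in \eqref{canon}. So $\eta$ is determined by its asymptotics on any one ray in this
sector. In particular, $\eta$ is real for real $t$.

Let $\eta_k(t)=\eta(t+2\pi ik/3)$ for $k\in\Z$. These are also solutions of \eqref{sys}.
Comparing asymptotics on the rays $\arg\lambda=\mp\pi/2$, we get
\begin{equation}\label{columns}
 3\Lambda\Psi_1^{(\infty)}=(\eta_0,\ \bar\omega\eta_1,\ \omega\eta_{-1}).
\end{equation}
The ray $\arg\lambda=4\pi/3$ shows likewise that the second column of
$3\Lambda\Psi_2^{(\infty)}$ is $\bar\omega\eta_{-2}$. Therefore $s$ is the coefficient of
$\eta_0$ in the expansion of $\eta_{-2}$ in the basis $\eta_{-1},\eta_0,\eta_1$.

Write $[u,w]=u^TJw$. By the first symmetry in \eqref{sym}, the numbers
\[
 g_k=\left[\eta(t),\ \eta\left(\tfrac{2\pi ik}3-t\right)\right]
\]
do not depend on $t$. They satisfy $g_{-k}=\bar g_k$. The same symmetry shows that the
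inverse of $\Psi_1^{(\infty)}(-t)^TJ$ solves the first equation of \eqref{lax}. By
\eqref{canon}, this inverse is $\Psi_1^{(0)}(t)$. Hence
\begin{equation}\label{Ab}
 E_1=\Psi_1^{(\infty)}(-t)^TJ\,\Psi_1^{(\infty)}(t),\qquad 9A=g_0,\qquad 9b=g_1 .
\end{equation}

\subsection{The Monodromy Manifold and the Sign of $A$}

\begin{prop}\label{inM}
The monodromy data of a real solution of \eqref{eq} lies in $\M_\epsilon$, and
\begin{equation}\label{stokes}
 \eta_{k+2}=\eta_{k-1}+s(\eta_k-\eta_{k+1}),\qquad k\in\Z .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be the shift $t\mapsto t+2\pi i/3$ on the solutions of \eqref{sys}. Wronskians are
constant, so $\det T=1$. By \eqref{sym}, the expression $u(t+\pi i/3)^TPw(t)$ is constant
for any two solutions $u,w$. It is a nondegenerate bilinear form preserved by $T$, so
$\tr T^{-1}=\tr T$. The conjugation $u(t)\mapsto\overline{u(\bar t)}$ intertwines $T$ and
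$T^{-1}$, so this trace is real. The Cayley--Hamilton theorem now gives \eqref{stokes}
with $-\tr T$ in place of $s$. The case $k=-1$ shows that $s=-\tr T\in\R$.

Next we claim that
\begin{equation}\label{cross}
 \eta\left(t-\tfrac{\pi i}3\right)\times\eta\left(t+\tfrac{\pi i}3\right)
 =-i\sqrt3\,P\eta(t).
\end{equation}
Since $\tr L=0$, the left side solves $\partial u=-L(t+\pi i/3)^Tu$. By \eqref{sym}, its
product with $P$ solves \eqref{sys}. By \eqref{rec}, this product has the asymptotics of
$-i\sqrt3\,\eta$ as $t\to+\infty$, which proves \eqref{cross}.

We have $PJP=J$ and Lagrange's identity
\[
 [u\times u',w\times w']=[u,w][u',w']-[u,w'][u',w].
\]
Pairing \eqref{cross} at $t$ with \eqref{cross} at $2\pi ik/3-t$ therefore gives
\begin{equation}\label{quad}
 g_k^2-g_{k-1}g_{k+1}=3g_k .
\end{equation}
For $k=0$ this is the first equation of \eqref{manifold}.

Let $U$ be the invertible matrix $(\eta_{-1},\eta_0,\eta_1)$ at $t=0$. The Hermitian matrix
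\[
 \bar U^TJU=\begin{pmatrix}g_0&g_1&g_2\\ \bar g_1&g_0&g_1\\
 \bar g_2&\bar g_1&g_0\end{pmatrix}
\]
has leading principal minors $g_0$, $3g_0$ and $|\det U|^2>0$. If $g_0=0$, then $g_1=0$
by \eqref{quad} and the middle row vanishes, which is impossible. By Sylvester's
criterion, $g_0>0$ if and only if $J$ is positive definite. Thus $\epsilon A>0$.

Finally, \eqref{stokes} gives $g_2=\bar g_1+s(g_0-g_1)$. Subtracting the case $k=1$ of
\eqref{quad} from the case $k=0$, we find
\[
 (g_0-g_1)\left((1+s)g_0+g_1+\bar g_1-3\right)=0 .
\]
The first factor is nonzero because $g_0^2-|g_1|^2=3g_0\ne0$. This proves the second
equation of \eqref{manifold}.
\end{proof}

\subsection{Monodromy Data at a Singularity}

\begin{prop}\label{atpole}
The monodromy data of a real solution of the partner equation does not change across a
singularity. At a singularity $x$ it satisfies
\begin{equation}\label{bpole}
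 9b=\left(Hy^2-(\partial y)^2-2y\,\partial^2y\right)\big|_{t=\pi i/3},
\end{equation}
where $y$ is the solution of
\begin{equation}\label{scalar}
 \partial^3y-H\partial y=2\cosh(3t)\,y
\end{equation}
such that $\partial^jy\sim\lambda^{j-1}e^{-x\lambda}$, $j=0,1,2$, as $\Re t\to+\infty$ with
$|\Im t|<2\pi/3$.
\end{prop}

\begin{proof}
Put $\sigma=qp^2-1=1+Hq-q^3$ and, for $q>0$,
\[
 G=\begin{pmatrix}-a&-p/a&-1/a\\p&1&0\\-a&0&0\end{pmatrix}.
\]
Using $a^2q=1$, one checks by multiplication that $LG=G\hat L$ and $G^TJG=K$, where
\begin{gather*}
 \hat L=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda^3&H-q^2&0\end{pmatrix}
 +\lambda^{-3}\begin{pmatrix}q\\-r\\ \sigma\end{pmatrix}
 \begin{pmatrix}1&r&q\end{pmatrix},\\
 K=\begin{pmatrix}H-q^2&0&-1\\0&-\sigma&-r\\-1&-r&-q\end{pmatrix}.
\end{gather*}
Both matrices are polynomial in $(q,r,H)$, so they are continuous for all $x>0$.

In terms of $Z=\Lambda Y$, the system $\partial Y=\hat LY$ reads
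\[
 Z_\lambda=\left(-x\Pi+\lambda^{-1}\diag(1,0,-1)+\O(\lambda^{-2})\right)Z .
\]
The vector $\mathbf 1=(1,1,1)^T$ is fixed by $\Pi$ and $\Pi^T$. The corresponding formal
solution thus contains $\lambda$ to the power
$\frac13\mathbf 1^T\diag(1,0,-1)\mathbf 1=0$. By (F1), there is a solution
$Y\sim e^{-x\lambda}(\lambda^{-1},1,\lambda)^T$ which is continuous in $x$.

Where $q>0$, the solution $GY$ of \eqref{sys} is recessive, and its third component shows
that $GY=\eta$. Hence $g_k=Y(\pi ik/3)^TK\,Y(\pi ik/3)$. The right side is continuous on
$(0,\infty)$. So $A$ and $b$ are constant by (F2), and then so is $s$ by \eqref{manifold}.

At a singularity we have $q=r=0$ and $\sigma=1$. Then $Y=(y,\partial y,\partial^2y)^T$, the
system becomes \eqref{scalar}, and the formula for $g_1$ becomes \eqref{bpole}.
\end{proof}

\section{Inverse Monodromy Problem and Asymptotics near $x=\infty$}

\subsection{Uniqueness}

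\begin{prop}\label{unique}
Two real solutions $v,\tilde v$ of \eqref{eq} with the same monodromy data coincide.
\end{prop}

\begin{proof}
Choose $x$ nonsingular for both. By \eqref{columns}, \eqref{Ab} and \eqref{stokes}, the data
$m$ determines $E_1$. Hence we can put
\[
 F=\tilde\Psi_1^{(\infty)}\big(\Psi_1^{(\infty)}\big)^{-1}
  =\tilde\Psi_1^{(0)}\big(\Psi_1^{(0)}\big)^{-1}.
\]
By \eqref{stokes}, the shift $T$ has the same matrix in the two bases \eqref{columns}, so
$\Lambda F\Lambda^{-1}$ has period $2\pi i/3$. In other words,
$F(t+2\pi i/3)=d_3F(t)d_3^{-1}$. Thus $F$ is a single-valued function of $\lambda\ne0$. It is
bounded for $|\arg\lambda|\le\pi/3$ by \eqref{canon}, and hence everywhere. By Liouville's
theorem $F$ is constant. Its limits at $\infty$ and $0$ are $e^{\tilde\bv-\bv}$ and
$e^{\bv-\tilde\bv}$, so $F=I$. The two systems \eqref{sys} therefore coincide, and
$v,\tilde v$ have the same Cauchy data at $x$.
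\end{proof}

\subsection{The Radial Toda Equation}

\begin{prop}\label{toda}
Every point of $\M_1$ is the monodromy data of a real solution of the radial Toda equation.
\end{prop}

\begin{proof}
Take $x=1$ and consider the map $\R^2\to\C$ which sends the Cauchy data $(v,p)$ to $b$. It is
continuous by (F1), and injective by Propositions \ref{inM} and \ref{unique}. By invariance
of domain its image is open. We show that a bound on $A$ implies a bound on $(v,p)$. The map
is then proper, so its image is also closed and must be $\C$.

Write $\eta=(y_1,y_2,y_3)^T$ for real $t$. All $y_j$ are positive for large $t$. The
off-diagonal entries of $L$ are positive, so $e^{L_{jj}t}y_j$ increases as $t$ decreases, for
as long as all components are positive. Hence they are positive for all real $t$. Put
\[
 \Sigma=-\frac d{dt}\ln(y_1y_2y_3)=\sum_{j\ne k}L_{jk}\frac{y_k}{y_j}.
\]
The terms with $(j,k)=(2,1),(3,2),(1,3)$ have product $e^{3t}$, so $\Sigma\ge3e^t$. By
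\eqref{rec} and $9A=|\eta(0)|^2$,
\[
 \int_0^\infty(\Sigma-3e^t)\,dt=3+\ln(y_1y_2y_3)(0)\le3+\tfrac32\ln(3A).
\]
So a bound on $A$ bounds $\int_0^1\Sigma\,dt$. Pairing the terms $(j,k)$ and $(k,j)$ gives
$\Sigma\ge4a+2q$, which bounds $v$.

The function $\ell=\ln(y_1/y_2)$ satisfies $|\ell'+p|\le\Sigma$ and
$|\ell|\le2\cosh\ell\le\Sigma/a$. Multiply $p=(\ell'+p)-\ell'$ by $t(1-t)$ and integrate by
parts over $[0,1]$. This gives $|p|\le6(1+1/a)\int_0^1\Sigma\,dt$, which bounds $p$.
\end{proof}

\subsection{The Partner Equation}

In the rest of the paper $\epsilon=-1$.

\subsubsection{Averaging}

At $H=3$ the equation of $\X$ factors as $r^2=q(2-q)(1+q)^2$, so this level curve has a
trigonometric parametrization. We construct solutions which approach it. Define $\rho$, $h$
and a Pr\"ufer angle $\phi$ by
\[
 \rho=\frac r{1+q},\qquad h=x(H-3)+3\rho,\qquad \sqrt3\cot\frac\phi2=\frac\rho q .
\]
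Near $q=0$ we have $q/\rho=(1+q)r/(2+Hq-q^3)$. So $\phi$ is a smooth function from $\X$ to
$\R/2\pi\Z$, and it vanishes exactly where $q$ does. We lift it to $\R$ along each trajectory.

\begin{prop}\label{average}
Let $\kappa,\beta\in\R$ and $\Phi(x)=2\sqrt3\,x+\kappa\ln(24\sqrt3\,x)+\beta$. There is a real
solution of the partner equation such that, as $x\to\infty$,
\begin{equation}\label{av}
 h=6\sqrt3\,\kappa+\O(x^{-1}),\quad \phi=\Phi+\O(x^{-1}),\quad
 q=\frac{1-\cos\phi}{2+\cos\phi}\left(1+\O(x^{-1})\right),
\end{equation}
and $\phi'\to2\sqrt3$.
\end{prop}

\begin{proof}
We begin with exact identities. Put $u=\rho/q=p/(1+q)$. The equation of $\X$ can be written in
the forms
\begin{gather}
 \rho^2=q(2-q)+\frac{(H-3)q^2}{(1+q)^2},\qquad
 u^2=\frac2q-1+\frac{H-3}{(1+q)^2},\label{c1}\\
 1-\cos\phi=q\left(2+\cos\phi-\frac{(H-3)(1-\cos\phi)}{2(1+q)^2}\right).\label{c2}
\end{gather}
From \eqref{poly} and \eqref{c1} we obtain
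\begin{align*}
 \rho'&=2-2q^2+\frac{2q(H-3)}{(1+q)^2}+\frac\rho x\,\frac{1-q}{1+q},\\
 u'&=-u^2-3+\frac{(1-2q)(H-3)}{(1+q)^2}-\frac ux\,\frac{1+3q}{1+q}.
\end{align*}
Since $(x(H-3))'=6q^2-6-(H-3)$ and $u'=-\sqrt3\,\phi'/(1-\cos\phi)$, it follows that
\begin{equation}\label{exact}
\begin{aligned}
 h'&=(H-3)\left(\frac{6q}{(1+q)^2}-1\right)+\frac{3\rho}x\,\frac{1-q}{1+q},\\
 \phi'&=2\sqrt3-(H-3)\frac{(1-\cos\phi)(1-2q)}{\sqrt3\,(1+q)^2}
        +\frac{\sin\phi}x\,\frac{1+3q}{1+q}.
\end{aligned}
\end{equation}
By continuity, \eqref{exact} holds at the zeros of $q$ as well.

Now consider a trajectory on an interval in $[x_0,\infty)$ on which
$|h-6\sqrt3\,\kappa|\le1$. Here $x_0$ is large; it and all implied constants depend only on
$\kappa$. By \eqref{c1}, $\rho^2\le1+|H-3|$. Hence $H-3=(h-3\rho)/x=\O(x^{-1})$. Then
\eqref{c2} gives the formula for $q$ in \eqref{av}, and therefore
$\rho=\sqrt3\sin\phi/(2+\cos\phi)+\O(x^{-1})$. Substitution in \eqref{exact} yields
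\begin{align*}
 h'&=\frac1x\left(-\frac h3(2\cos\phi+\cos2\phi)+F_1(\phi)\right)+\O(x^{-2}),\\
 \phi'&=2\sqrt3+\frac1x\left(\frac h{3\sqrt3}(\cos^3\phi+\cos^2\phi-2\cos\phi)
        +F_2(\phi)\right)+\O(x^{-2}),
\end{align*}
where $F_1,F_2$ are smooth, odd and $2\pi$-periodic. The means over $\phi$ of the two
coefficients of $1/x$ are $0$ and $h/(6\sqrt3)$.

If $F(\phi,h)$ is smooth and periodic in $\phi$ with mean zero, then
$\hat F=\int_0^\phi F\,d\phi$ is periodic. As $h'$ and $\phi'-2\sqrt3$ are $\O(x^{-1})$,
\[
 \frac Fx=\frac d{dx}\left(\frac{\hat F}{2\sqrt3\,x}\right)+\O(x^{-2}).
\]
For any two points $x\le X$ of the interval, we conclude first that $h(x)=h(X)+\O(x^{-1})$,
and then that
\begin{equation}\label{phase}
 \phi(X)-\phi(x)=2\sqrt3\,(X-x)+\frac{h(X)}{6\sqrt3}\ln\frac Xx+\O(x^{-1}).
\end{equation}

Choose $X_n\to\infty$ with $\Phi(X_n)=2\pi n$. Take the trajectory with $q=r=0$,
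$h=6\sqrt3\,\kappa$ and $\phi=2\pi n$ at $X_n$, and follow it backwards. If $x_0$ is large
enough, the estimate for $h$ improves the bound $|h-6\sqrt3\,\kappa|\le1$ to
$|h-6\sqrt3\,\kappa|\le\frac12$. So the bound persists on all of $[x_0,X_n]$. By
\eqref{phase}, the estimates \eqref{av} hold there with constants independent of $n$.

In particular, the values of $(q,r,H,\phi)$ at $x_0$ are bounded, and a subsequence converges.
By continuous dependence on initial data, the limiting trajectory satisfies \eqref{av} on
$[x_0,\infty)$. Finally, \eqref{exact} gives $\phi'\to2\sqrt3$.
\end{proof}

\subsubsection{Asymptotic Analysis of the Scalar Equation}

We need three properties of the parabolic cylinder function $D_\nu$
\cite[\S\S12.2, 12.9]{DLMF}. It solves $D_\nu''=(z^2/4-\nu-\frac12)D_\nu$. It satisfies
$D_\nu(z)\sim z^\nu e^{-z^2/4}$ as $z\to\infty$ with $\arg z=\pi/4$. Lastly, by the duplication
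formula for $\Gamma$,
\begin{equation}\label{weber0}
 D_\nu(0)D_\nu'(0)=-\frac{2^{\nu+1/2}\pi}{\Gamma(\frac{1-\nu}2)\Gamma(-\frac\nu2)}
 =-\frac{\sqrt{\pi/2}}{\Gamma(-\nu)} .
\end{equation}
All powers are principal.

\begin{prop}\label{limit}
Let $b$ belong to the solution which has a singularity at $x$ with $H(x)=3+h/x$. Write
$h=6\sqrt3\,\kappa$ and $\nu=-\frac12+i\kappa$. As $x\to\infty$, uniformly for bounded real
$\kappa$,
\[
 3b=-\frac{\sqrt{2\pi}\,e^{3\pi\kappa/2}}{\Gamma(-\nu)}\,
 e^{-2\sqrt3\,ix}(24\sqrt3\,x)^{-i\kappa}+o(1).
\]
\end{prop}

\begin{proof}
We follow the solution $y$ of \eqref{scalar} along the line $t=\xi+\pi i/3$, from
$\xi=+\infty$ to $\xi=0$. Put $\delta=x^{-1/2}$.

\smallskip
\emph{Step 1: away from $\xi=0$.} In this step a prime means $d/d\xi$. The roots of
$\mu^3-3\mu=2\cosh3t$ are
\[
 \mu_1=2\cosh t=\cosh\xi+i\sqrt3\sinh\xi,\qquad \mu_2=\bar\mu_1,\qquad \mu_3=-2\cosh\xi .
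\]
They are distinct for $\xi>0$. Define $z=(z_1,z_2,z_3)^T$ by
$\partial^ly=\sum_j\mu_j^lz_j$ for $l=0,1,2$. The inverse of this Vandermonde matrix has rows
$(\mu_j^2-3,\ \mu_j,\ 1)/(3\mu_j^2-3)$. Hence \eqref{scalar} becomes
\begin{equation}\label{zsys}
 z_j'=-x\mu_jz_j+\sum_kR_{jk}z_k,\qquad
 R_{jk}=-\frac{h\mu_k+(\mu_j+2\mu_k)\mu_k'}{3(\mu_j^2-1)} .
\end{equation}
Put $\gamma_j=-x\mu_j+R_{jj}$, $\chi=2\sinh t=\sinh\xi+i\sqrt3\cosh\xi$ and
\[
 w=e^{-x\chi}(\chi-i\sqrt3)^{\nu}(\chi+i\sqrt3)^{-1-\nu}.
\]
From $\chi'=\mu_1$, $\mu_1'=\chi$ and $\mu_1^2-1=\chi^2+3$ we get $w'=\gamma_1w$. As
$\xi\to\infty$ we have $w\sim\lambda^{-1}e^{-x\lambda}$, and the ratios $\mu_j/\lambda$ tend
to $1,\bar\omega,\omega$. The normalization of $y$ therefore says that
$z/w\to\e_1=(1,0,0)^T$.

The entries of $R$ are rational in $e^\xi$ and bounded at infinity. On $[0,\infty)$ they have
at most a simple pole at $0$, and the third row has none. The differences $\mu_j-\mu_k$,
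$j\ne k$, grow like $e^\xi$ and have at most a simple zero at $0$. Let $R_d$ be the diagonal
part of $R$. Put $Q_{jj}=0$ and $Q_{jk}=R_{jk}/(\mu_j-\mu_k)$ for $j\ne k$. Then, on the whole
half-line $\xi>0$,
\[
 Q=\O(\xi^{-2}),\qquad RQ-QR_d-Q'=\O(\xi^{-3}).
\]
Fix $\tau_0$ so large that $\|Q/x\|\le\frac12$ for $\xi\ge\tau_0\delta$, and restrict $\xi$ to
this range. The substitution $z=w(I+Q/x)\hat z$ turns \eqref{zsys} into
\[
 \hat z'=\diag(\gamma_j-\gamma_1)\,\hat z+x^{-1}(I+Q/x)^{-1}(RQ-QR_d-Q')\,\hat z .
\]
For large $x$ we have $\Re\gamma_1=\Re\gamma_2<0<\Re\gamma_3$, because $R=\O(\sqrt x)$ in this
range. So the Euclidean norm $n=|\hat z-\e_1|$ satisfies $n'\ge-Cx^{-1}\xi^{-3}(1+n)$ almost
everywhere. Since $n(\infty)=0$, integration gives $\ln(1+n)\le C/(x\xi^2)$. This proves the
first of the estimates
\begin{equation}\label{outer}
 z=w\left(\e_1+\O\left(\frac1{x\xi^2}\right)\right),\qquad z_3=\O(|w|/x),\qquad
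 \xi\ge\tau_0\delta .
\end{equation}
For the second, the third row of \eqref{zsys} reads $z_3'=2x\cosh\xi\cdot z_3+\O(|w|)$.
Integrate it from infinity, where $z_3$ vanishes, and use that $|w|$ is decreasing.

\smallskip
\emph{Step 2: near $\xi=0$.} Put
\[
 \xi=\delta\tau,\qquad y=Ne^{-x\xi}f(\tau),\qquad
 N=e^{-i\sqrt3\,x}\delta^\nu c^{-2-3\nu},\qquad c=(2\sqrt3)^{1/2}e^{\pi i/4}.
\]
A prime now means $d/d\tau$. The operator $\partial$ acts on $f$ as $1-\delta\,d/d\tau$. Since
$\partial^3-3\partial+2=(\partial-1)^2(\partial+2)$, equation \eqref{scalar} becomes
\begin{equation}\label{inner}
 3f''-\delta f'''=h(f-\delta f')-\frac{2\cosh(3\delta\tau)-2}{\delta^2}\,f=:F .
\end{equation}
The constant $N$ is chosen so that, for fixed $\tau>0$,
\begin{equation}\label{match}
 N^{-1}e^{x\xi}w=(c\tau)^\nu e^{-c^2\tau^2/4}\left(1+\O(\delta)\right).
\end{equation}

Fix any $\tau_1\ge\tau_0$. For $l=0,1,2$ we have
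\[
 (-\delta)^lf^{(l)}=N^{-1}e^{x\xi}\sum_j(\mu_j-1)^lz_j .
\]
At $\tau_1$, the numbers $\mu_1-1$ and $\mu_2-1$ are $\O(\delta)$, and
$z_3=\O(\delta^2|w|)$. By \eqref{outer} and \eqref{match}, the values of $f,f',f''$ at $\tau_1$
stay bounded as $x\to\infty$. For $0\le\tau\le\tau_1$, equation \eqref{inner} gives
\[
 f''(\tau)=e^{-3(\tau_1-\tau)/\delta}f''(\tau_1)
 +\frac1\delta\int_\tau^{\tau_1}e^{-3(\theta-\tau)/\delta}F(\theta)\,d\theta .
\]
Hence $|f''(\tau)|\le|f''(\tau_1)|+C\max_{[\tau,\tau_1]}(|f|+|f'|)$, with $C$ independent of
$x$. By Gronwall's inequality, $f$ is bounded in $C^2[0,\tau_1]$.

Thus every sequence of pairs $(x,\kappa)$ with $x\to\infty$ and $\kappa$ bounded has a
subsequence along which $\kappa$ converges and $f$ converges, in $C^1$ on compact subsets of
$[0,\infty)$, to some $f_*$. Integrate \eqref{inner} once and pass to the limit. With the
limiting values of $\kappa$ and $\nu$, we find
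\[
 f_*''=(2\sqrt3\,\kappa-3\tau^2)f_* .
\]
This real equation is solved by $W(\tau)=D_\nu(c\tau)$ and by $\overline W$. The ratio
$\overline W/W$ has no limit as $\tau\to\infty$, while $f_*/W\to1$ by \eqref{outer} and
\eqref{match}. Therefore $f_*=W$. As the sequence was arbitrary,
\begin{equation}\label{ff}
 f(0)f'(0)=c\,D_\nu(0)D_\nu'(0)+o(1)
\end{equation}
uniformly for bounded $\kappa$.

\smallskip
\emph{Step 3: the value of $b$.} At $\tau=0$, formula \eqref{bpole} reads
\begin{align*}
 9b&=N^2\left((3+h\delta^2)f^2-(f-\delta f')^2-2f(f-2\delta f'+\delta^2f'')\right)\\
   &=6\delta N^2\left(ff'+\O(\delta)\right).
\end{align*}
Since $1+2\nu=2i\kappa$, we have
\[
 \delta N^2c=e^{-2\sqrt3\,ix}x^{-i\kappa}c^{-6i\kappa}
 =e^{3\pi\kappa/2}e^{-2\sqrt3\,ix}(24\sqrt3\,x)^{-i\kappa}.
\]
The proposition now follows from \eqref{ff} and \eqref{weber0}.
\end{proof}

\subsubsection{Proof of the Main Results}

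Let $m=(A,s,b)\in\M_{-1}$, and define $\kappa$ and $\nu$ as in Theorem \ref{thm2}. Let $v$ be
the solution given by Proposition \ref{average} for this $\kappa$ and for
\[
 \beta=\pi+\arg b+\arg\Gamma(-\nu).
\]
By Proposition \ref{inM}, its monodromy data $(\tilde A,\tilde s,\tilde b)$ lies in $\M_{-1}$.

The large singularities of $v$ are the points $x_n$ with $\phi(x_n)=2\pi n$, one for each large
$n$. At these points $\rho=0$, so \eqref{av} gives $H(x_n)=3+6\sqrt3\,\kappa_n/x_n$ with
$\kappa_n=\kappa+\O(x_n^{-1})$. It also gives
\[
 2\sqrt3\,x_n+\kappa_n\ln(24\sqrt3\,x_n)=2\pi n-\beta+o(1).
\]
Apply Proposition \ref{limit} at $x_n$ and let $n\to\infty$. As $\tilde b$ does not depend on $n$,
\[
 3\tilde b=-\frac{\sqrt{2\pi}\,e^{3\pi\kappa/2}}{\Gamma(-\nu)}\,e^{i\beta}.
\]
By the choice of $\beta$, the numbers $\tilde b$ and $b$ have the same argument. From
$|\Gamma(\frac12-i\kappa)|^2=\pi/\cosh\pi\kappa$ and $3A=-e^{2\pi\kappa}$ we get
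\[
 9|\tilde b|^2=e^{4\pi\kappa}+e^{2\pi\kappa}=9A^2-3A=9|b|^2 .
\]
So $\tilde b=b$. Since $b$ is a global coordinate on $\M_{-1}$, the monodromy data of $v$ is $m$.
Together with Propositions \ref{inM}, \ref{unique} and \ref{toda}, this proves Theorem
\ref{thm1}.

Our choice of $\beta$ gives $\vartheta=\frac{3\pi}2-\Phi$, and hence
$\cos\phi=-\sin\vartheta+\O(x^{-1})$. The formula for $q$ in \eqref{av} becomes
\[
 e^{2v}=\frac{1+\sin\vartheta}{2-\sin\vartheta}+\O(x^{-1}).
\]
If $x$ is large and keeps a fixed positive distance from the zeros of $1+\sin\vartheta$, the
fraction is bounded away from zero, and taking logarithms gives \eqref{asym}. This proves Theorem
\ref{thm2}. Finally, by Theorem \ref{thm1} every real solution of the partner equation arises in
this way. Solving $\Phi(x_n)=2\pi n+\O(x_n^{-1})$ for $x_n$ gives Corollary \ref{poles}. \qed

\end{document}
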